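\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{leftmargin=*}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\wei}{\operatorname{wt}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\gr}{\operatorname{gr}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\bb}{\mathbb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{The exact range of $\Theta$-stratifications in the Hassett--Keel program}
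\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tasin and Viviani proved that, for $9/11<\alpha\le 1$, a smoothable reduced Gorenstein curve is $\alpha$-semistable exactly when it is Deligne--Mumford stable. We remove the smoothability hypothesis and determine the range of $\alpha$ in which instability has a Harder--Narasimhan theory. In genus at least $4$, the $\alpha$-semistable curves are the open stratum of a $\Theta$-stratification by destabilizing test configurations if and only if $\alpha>17/28$. For $\alpha\le 17/28$ and large genus, the semistable locus is not even locally closed. The proofs rest on a classification of all test configurations of a Gorenstein curve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a rational number $\alpha\in[0,1]$, let $\ov M_{g,n}(\alpha)$ be the Proj of the section ring of
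$$\mc L_\alpha:=K+\psi+\alpha(\delta-\psi)$$
on the stack $\ov{\mc M}_{g,n}$ of stable curves. The Hassett--Keel program asks which curves these varieties parametrize. Hassett and Hyeon \cite{HH1,HH2} treated the first two steps. For $\alpha>2/3-\varepsilon$, Alper, Fedorchuk, Smyth and van der Wyck \cite{AFSV} defined suitable stacks $\ov{\mc M}_{g,n}(\alpha)$ by listing the allowed singularities and the forbidden subcurves.

Halpern-Leistner's theory of instability \cite{HL} suggests that $\mc L_\alpha$ itself should produce such lists; see the survey \cite{AHL}. The class $\mc L_\alpha$ extends to the stack $\mc U_{g,n}$ of reduced connected Gorenstein curves of genus $g$ with $n$ distinct smooth marked points and ample log canonical bundle. A curve is \emph{$\alpha$-semistable} if $\mc L_\alpha$ has non-negative weight on all its test configurations in $\mc U_{g,n}$, and $\mc U_{g,n}(\alpha)$ is the locus of smoothable $\alpha$-semistable curves. The main theorem of Tasin and Viviani \cite[Thm.~1.2]{TV} states that
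$$\mc U_{g,n}(\alpha)=\ov{\mc M}_{g,n}\quad\text{for }9/11<\alpha\le1.$$
They also prove that $\mc U_{g,n}(\alpha)\subset\ov{\mc M}_{g,n}(\alpha)$ for $\alpha>2/3-\varepsilon$, and they ask whether $\mc U_{g,n}(\alpha)$ is always a locally closed substack with good moduli space $\ov M_{g,n}(\alpha)$ \cite[Question~1.1]{TV}.

In GIT, the semistable locus is the first piece of a stratification: each unstable point has an optimal degeneration, and these degenerations vary algebraically along the strata. On a stack, this structure is called a $\Theta$-stratification. We call a $\Theta$-stratification of $\mc U_{g,n}$ \emph{adapted to $\alpha$} if its open stratum is the $\alpha$-semistable locus and $\mc L_\alpha$ has negative weight on the test configurations forming the other strata.

\begin{question}\label{Q}
For which $\alpha$ does $\mc U_{g,n}$ have a $\Theta$-stratification adapted to $\alpha$?
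\end{question}

We answer this completely for $g\ge4$, in characteristic zero.

\begin{theorem}[Theorem \ref{T:strat} + Corollary \ref{C:AFSV} + Theorem \ref{T:sharp}]\label{thm:main}
Let $\alpha\in[0,1]$ be rational, with $\alpha>7/10$ if $(g,n)=(2,0)$.
\begin{enumerate}[(1)]
\item If $\alpha>17/28$, then $\mc L_\alpha$ and an explicit norm on graded points define a $\Theta$-stratification of the whole stack $\mc U_{g,n}$. In particular, $\alpha$-semistability is open, and every unstable curve has an optimal destabilizing test configuration, unique up to scaling.
\item If $\alpha>17/28$, every $\alpha$-semistable curve is smoothable, so the open stratum is $\mc U_{g,n}(\alpha)$. It equals $\ov{\mc M}_{g,n}$ for $\alpha>9/11$, and $\ov{\mc M}_{g,n}(\alpha)$ for $\alpha>2/3-\varepsilon$.
\item If $\alpha\le17/28$ and $g\ge4$, then $\mc U_{g,n}$ has no $\Theta$-stratification adapted to $\alpha$.
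\end{enumerate}
\end{theorem}

Part (3) excludes all adapted stratifications, whether or not they come from a norm. The open stratum is described for every $\alpha>17/28$ in Proposition \ref{P:ss}. We now outline the proof.

Two kinds of test configurations appear in \cite{TV}. The first degenerates a non-nodal singularity to a graded one. The second, which goes back to Chen and Yu \cite{CY}, collapses a subcurve carrying a differential. In Theorem \ref{T:class} we prove that every test configuration is a unique superposition of these, subject to one linear inequality wherever the two kinds meet. For curves with double points, isotrivial degenerations were studied through deformation theory by Gori, Modin and Pernice \cite{GMP}; we use valuations, which apply to arbitrary Gorenstein singularities. A Clifford inequality that does not require smoothability then shows that, for $\alpha>17/28$, collapsing a subcurve can lower the weight in only four cases.

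By a criterion of Halpern-Leistner, part (1) reduces to a statement about one-parameter families: the optimal test configuration of the generic fibre extends, unless the special fibre is strictly more unstable. We prove this in Section \ref{S:strat}.

The obstruction in part (3) is the singularity $u(v^2-u^4)=0$ with two dangling branches, whose $\alpha$-invariant in the sense of \cite{AFS16} is $17/28$. For $\alpha\le 17/28$ this singularity no longer destabilizes a curve. However, the two dangling components are a limit of elliptic bridges, which do destabilize. The same example gives a negative answer to \cite[Question~1.1]{TV}.

\begin{theorem}[see the end of Section \ref{S:sharp}]\label{thm:open}
The locus $\mc U_{g,n}(\alpha)$ is not locally closed in $\mc U_{g,n}$ if $\alpha=17/28$ and $g\ge4$. If $g\ge1400$, it is locally closed if and only if $\alpha>17/28$.
\end{theorem}

\begin{remark}
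The bound $1400$ is not optimized. We do not determine the exact range in Question \ref{Q} for $g\le3$, and we do not construct good moduli spaces.
\end{remark}

\section{Preliminaries}

The ground field $k$ is algebraically closed of characteristic zero, and $2g-2+n>0$.

\subsection{Stacks of curves}\label{Sub:curves}
The stack $\mc U_{g,n}$ is of finite type \cite[Prop.~2.3]{TV}. Its diagonal is affine because its objects are polarized. We write $C$ for $(C,p_i)$ and $L$ for the log canonical bundle of a curve or of a family.

Let $\nu:\wt C\to C$ be the normalization and write $\nu^*L=\omega_{\wt C}(\sum c_xx)$. A point $x\in\wt C$ is a \emph{branch} of $\nu(x)$. It is \emph{ordinary} if $c_x=0$, that is, if $\nu(x)$ is smooth and unmarked, and \emph{special} otherwise. We have $c_x=1$ over nodes and marked points. Over the remaining singular points, called \emph{non-nodal points}, the $c_x$ are the exponents of the conductor and $c_x\ge2$. A branch is \emph{dangling} if it is the only special point on a rational component of $\wt C$; ampleness then gives $c_x\ge3$.

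For any reduced curve singularity, Rosenlicht differentials have poles of order at most the conductor exponents $c_x$. Moreover $\sum c_x\le2\delta$, with equality exactly in the Gorenstein case. See \cite[Lemmas 4.1--4.3]{TV} for these facts.

By \cite[\S2.2]{TV}, we have
\begin{equation}\label{E:KM}
\det H^0(L^r)=\tbinom r2\lambda_{CM}+\lambda\quad(r\ge2),\qquad \mc L_\alpha=(2-\alpha)(\lambda_{CM}-t\lambda),\qquad t:=\frac{11-12\alpha}{2-\alpha}.
\end{equation}
The parameter $t$ is decreasing in $\alpha$. The values $\alpha=1,\frac9{11},\frac7{10},\frac23,\frac{17}{28},0$ correspond to $t=-1,1,2,\frac94,\frac83,\frac{11}2$. We abbreviate $\wei(T):=\wei_T(\lambda_{CM}-t\lambda)$.

\subsection{Test configurations}\label{Sub:test}
A test configuration $T$ of $C$ is a $\bb G_m$-equivariant family $\mc C\to\bb A^1=\Spec k[z]$ in $\mc U_{g,n}$ with an identification $\mc C_1=C$. If $f$ is a rational function or pluridifferential on $C$, we give $z^{-j}f$ \emph{degree} $j$. The test configuration is recovered, by the Rees construction, from the filtration
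$$F^jH^0(C,L^r)=\{\sigma:\ z^{-j}\sigma\text{ is regular on }\mc C\}.$$
The weight of $\det H^0(L^r)$ is $\sum_jj\dim\gr_F^j$.

Let $E$ be a component of $\mc C_0$. Since $\mc C_0$ is reduced, $\ord_E(\sum f_iz^i)=\min_i(v_E(f_i)+i)$ for a valuation $v_E$ on the function field of a component of $C$; see \cite[\S4]{BHJ}. If $v_E$ is trivial, we call $E$ \emph{fixed}. Otherwise $E$ is \emph{moving}, and $v_E=a_E\ord_{x_E}$ with $x_E\in\wt C$ and $a_E\in\bb Z_{>0}$.

For moving $E$ and a uniformizer $u$ at $x_E$, the function $\bar u=u/z^{a_E}$ identifies the normalization of $E$ with $\bb P^1$. We denote its zero and pole by $0_E$ and $\infty_E$; no other point of $E$ is special. The form $du/u=d\bar u/\bar u$ generates $L$ at the generic point of $E$. Hence, for a rational $r$-differential $\sigma$ on $C$,
\begin{equation}\label{E:ord}
\ord_E(z^{-j}\sigma)=a_E(\ord_{x_E}\sigma+r)-j.
\end{equation}
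If this number is zero, then $z^{-j}\sigma$ restricts to a monomial $r$-differential on $E$ whose order at $0_E$ is $\ord_{x_E}\sigma$. Orders at points are always those of pluridifferentials on the normalization.

\subsection{$\Theta$-stratifications}
Put $\Theta=[\bb A^1/\bb G_m]$. A \emph{$\Theta$-stratification} of a stack $\mc U$ is a totally ordered exhaustion by open substacks $\mc U_{\le c}$ with the following extra data \cite[Def.~2.1.2]{HL}. For each non-minimal $c$ one is given a union of connected components of $\operatorname{Map}(\Theta,\mc U_{\le c})$, which $T\mapsto T(1)$ embeds as a closed substack with complement $\mc U_{<c}$. Thus every curve $C$ outside the open stratum has a canonical test configuration, and this is invariant under $\Aut(C)$.

A \emph{norm on graded points} assigns a positive definite rational quadratic form to the cocharacters of each torus acting with finite kernel on an object. The forms must be compatible with subtori and field extensions, and locally constant in families. Given a norm, put
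$$\mu(T)=-\wei(T)/\|T\|,\qquad M(C)=\sup\big(\{0\}\cup\{\mu(T):T(1)=C\}\big).$$
A test configuration with $\mu(T)=M(C)>0$ is \emph{optimal}. One says that $\mu$ \emph{defines} a $\Theta$-stratification if optimal test configurations of unstable curves exist, are unique up to scaling, and are the canonical ones of a $\Theta$-stratification ordered by $M$.

The following is \cite[Thm.~A]{HL} in our situation. Its boundedness hypothesis holds because $\mc U_{g,n}$ is quasi-compact, and weak $\Theta$-stratifications are $\Theta$-stratifications in characteristic zero.

\begin{theorem}[Halpern-Leistner]\label{T:HL}
Suppose that the following holds for every family $C_R$ in $\mc U_{g,n}$ over a discrete valuation ring, with special fibre $C_s$, and every optimal test configuration $T$ of the generic fibre: either $M(C_s)>\mu(T)$, or $T$ extends to a test configuration of $C_R$ after an extension of $R$. Then $\mu$ defines a $\Theta$-stratification.
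\end{theorem}

\section{Classification of isotrivial specializations}

In this section we describe all test configurations of a curve $C\in\mc U_{g,n}$. Nothing here depends on $\alpha$.

\subsection{Local case}
A \emph{cone} with \emph{exponents} $d_1,\dots,d_b\ge1$ is a graded Gorenstein subalgebra $G\subset\wt G=\prod_{i=1}^bk[u_i]$, where $\deg u_i=1/d_i$, with $G_0=k$ and conductor $\prod(u_i^{d_i+1})$. It comes with a set $S$ of \emph{dangling} indices, each having $d_i\ge2$.

The dualizing module of $G$ is generated in degree $-1$. So, for $\theta\ge 0$, the residue pairing makes $(\wt G/G)_\theta$ dual to $G_{1-\theta}$, and
\begin{equation}\label{E:dual}
\dim G_\theta+\dim G_{1-\theta}=\#\{i:\theta d_i\in\bb Z\}.
\end{equation}
The genus $\gamma=\delta-b+1=\dim G_{<1}$ satisfies $2\gamma-2=\sum(d_i-1)$. We set
$$\kappa=\sum_id_i-\sum_{i\in S}\frac1{d_i},\qquad \ell=\sum_\theta\theta\dim(\wt G/G)_\theta=\int_0^1\dim G_{\le\theta}\,d\theta,\qquad w=\kappa-t\ell .$$
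Up to a common factor, $\ell$ and $\kappa+\ell$ are the characters $\chi_1^{\log}$ and $\chi_2^{\log}$ of \cite{AFS16,CY}.

Cones arise in two ways. For a non-nodal point $q\in C$, let $G_q$ be the graded ring of $\mc O_{C,q}$ for the filtration by
$$v_q(f)=\min_{\nu(x)=q}\frac{\ord_xf}{c_x-1},$$
and let $S$ be the set of dangling branches of $q$. The second way is the following.

\begin{definition}
Let $Z\subset C$ be a connected affine open subset without marked points. Its \emph{ends} are the points of $\wt C$ that must be added to $Z$ to obtain a projective curve $\ov Z$ smooth along $\ov Z\setminus Z$. A \emph{region} is such a $Z$ together with a generator $\eta_Z$ of $\omega_Z$, up to a scalar, such that $d_x:=\ord_x\eta_Z+1$ is at least $1$ at every end and at least $2$ at every ordinary end.
\end{definition}

Since $\eta_Z$ is regular on $\ov Z$, this curve has positive arithmetic genus. By the residue theorem it has no separating node. Put $D_\theta=\sum\lfloor\theta d_x\rfloor x$. Let $G_Z$ be the graded ring of $\mc O(Z)$ for the increasing filtration $H^0(\ov Z,D_\theta)$, and let $S$ be the set of ordinary ends.

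\begin{lemma}[{cf.\ \cite[Cor.~4.6]{TV}, \cite[\S2]{CY}}]
The rings $G_q$ and $G_Z$ are cones, with exponents $c_x-1$ and $d_x$ respectively.
\end{lemma}
\begin{proof}
Write $d_i$ for the claimed exponents. In both cases $2\dim\wt G/G=\sum(d_i+1)$. For $G_q$ this holds because $q$ is Gorenstein, and for $G_Z$ it follows from Riemann--Roch on $\ov Z$.

Let $\eta$ be a generator of $\omega_{C,q}$, respectively $\eta_Z$. If $f$ lies in the step $\theta=1$ of the filtration, then $f\eta$ has at most simple poles at the branches, respectively the ends, and its residues there sum to zero. Hence the initial form of $\eta$ is a Rosenlicht differential of $G$ with poles of orders $d_i+1$. The facts in \S\ref{Sub:curves} now show that $G$ is Gorenstein with the stated conductor.
\end{proof}

We write $\kappa_q,\ell_q,w_q$ and $\kappa_Z,\ell_Z,w_Z$ for the invariants of these cones.

\subsection{Global case}

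\begin{definition}
A \emph{datum} on $C$ consists of pairwise disjoint regions $Z$ with rational \emph{heights} $h_Z>0$, and a rational number $\tau_q\ge0$ for each non-nodal point $q$ outside these regions, such that
\begin{equation}\label{E:constraint}
\frac{h_Z}{d_x}\le\frac{\tau_q}{c_x-1}\quad\text{whenever an end $x$ of $Z$ is a branch of a non-nodal point $q$.}
\end{equation}
Its \emph{pairs} are the $(x,h_Z/d_x)$, for $x$ an end of $Z$, and the $(x,\tau_q/(c_x-1))$, for $x$ a branch of a point $q$ with $\tau_q>0$. The datum is \emph{integral} if $a\in\bb Z$ for every pair $(x,a)$.
\end{definition}

\begin{theorem}\label{T:class}
Test configurations $T$ of $C$ correspond bijectively to integral data, in such a way that:
\begin{enumerate}[(1)]
\item\label{cl1} The non-nodal points $y\in\mc C_0$ at which $L|_y$ has non-zero degree are the vertices of the cones $G_Z$, with degree $h_Z$, and of the cones $G_q$ with $\tau_q>0$, with degree $-\tau_q$. Their dangling branches in $\mc C_0$ are given by the sets $S$.
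\item\label{cl2} We have $\wei_T(\lambda_{CM})=\sum h_Z\kappa_Z-\sum\tau_q\kappa_q$ and $\wei_T(\lambda)=\sum h_Z\ell_Z-\sum\tau_q\ell_q$. Hence
$$\wei(T)=\sum_Zh_Zw_Z-\sum_q\tau_qw_q.$$
\item\label{cl3} A section $\sigma$ of $L^r$ lies in $F^j$ if and only if $a(\ord_x\sigma+r)\ge j$ for every pair $(x,a)$ and, when $j>0$, $\sigma$ vanishes on every component of $C$ disjoint from the regions.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: fixed points.} Let $T$ be given and let $y\in\mc C_0$ be a fixed point. The degree of $L|_y$ can be computed on any branch of $y$. It is
\begin{equation}\label{E:deg}
a_E(1-c_{0_E})\ \text{ on }0_E,\qquad a_E(c_{\infty_E}-1)\ \text{ on }\infty_E,\qquad 0\ \text{ on a fixed component.}
\end{equation}
Call $y$ a \emph{source}, a \emph{sink} or \emph{neutral} if all its branches are of the first, second or third kind. Comparing signs in \eqref{E:deg}, every non-nodal point is one of these.

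Choose an invariant affine neighbourhood $U=\Spec A$ of $y$ on which $L$ has a homogeneous generator $z^{-j}\eta$, and such that all components of $U$ and of $U\cap\mc C_0$ contain $y$. Let $\Spec B=U\cap C$. As $A/z$ is reduced,
$$A=\bigoplus_i z^{-i}F^iB,\qquad F^iB=\{f:v_E(f)\ge i\text{ for all }E\ni y\},\qquad A/z=\gr_FB.$$
We say that $p\in C$ \emph{flows to} the limit of its orbit in $\mc C_0$. If $y$ is neutral, then $A=B[z]$, so $T$ is trivial near $y$.

If $y$ is a source or a sink, the points $x_E$ for $E\ni y$ are distinct. Otherwise two of the valuations would be proportional, and all elements of non-zero degree in $\gr_FB$ would vanish on one of the two components.

\emph{Step 2: sources.} Here $\gr_FB$ lives in non-negative degrees, with $k$ in degree zero. So $F^0B=B$, and $F^1B$ is the maximal ideal $\mathfrak m$ of a point $q$. This is the only point flowing to $y$, and each $x_E$ is a branch of $q$.

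Every branch of $q$ occurs. Indeed, finite generation of $A$ gives an $N$ with $F^{Ni}B\subset\mathfrak m^i$ for all $i$, whereas the conductor contains functions of bounded order on one branch and arbitrarily large order on the others.

Restricting $z^{-j}\eta$ to $E$ and using \eqref{E:ord}, we get
\begin{equation}\label{E:source}
c_{0_E}=c_{x_E},\qquad -j=a_E(c_{x_E}-1).
\end{equation}
So if $y$ is non-nodal, then $q$ is non-nodal and $\gr_FB=G_q$ up to scaling the grading. We put $\tau_q=-j$.

\emph{Step 3: sinks.} Here $F^1B=0$ and $F^0B=k$. So $Z=\Spec B$ is connected, and it is the set of points flowing to $y$. Each $v_E$ takes a negative value on $B$, so $x_E$ is an end of $Z$. Every end occurs, since otherwise $F^0B$ would contain a non-constant function with a pole only at the missing end. By \eqref{E:ord},
$$c_{\infty_E}=\ord_{x_E}\eta+2,\qquad j=a_E(\ord_{x_E}\eta+1).$$

We claim that, for any moving $E$, the branch $0_E$ is ordinary if and only if $x_E$ is. If $0_E$ is ordinary, it is a source and \eqref{E:source} applies. Conversely, choose a section $z^{-i}\sigma$ of some $L^r$ that does not vanish at $0_E$. Then $-rc_{0_E}=\ord_{x_E}\sigma\ge-rc_{x_E}$, so $c_{x_E}=0$ forces $c_{0_E}=0$.

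Now let $y$ be non-nodal. By the claim and the ampleness of $L$ on $\mc C_0$, the pair $(Z,\eta)$ is a region. The point $y$ is the vertex of $G_Z$, with the stated dangling branches. We put $h_Z=j$.

\emph{Step 4: the datum of $T$.} Regions of distinct sinks are disjoint. A non-nodal point $q$ outside them flows to a non-nodal point $y'$, which is a source or is neutral. In the second case we put $\tau_q=0$.

Suppose that a branch $x$ of $q$ is an end of $Z$. Then $T$ is not trivial near $q$, so $y'$ is a source. Let $E$ be the component with $v_E=(h_Z/d_x)\ord_x$. If \eqref{E:constraint} failed, $\ord_E$ would be non-negative on the ring $A$ of $y'$ and positive on its maximal ideal. Its centre would then be $y'$ rather than $E$, which is absurd. So we have an integral datum.

To finish \ref{cl1}, let $0_E$ be a branch of a non-nodal source, and let $Y$ be the component of $C$ containing $x_E$. If $x_E$ is dangling, then
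$$c_{0_E}+c_{\infty_E}-2=\deg L|_E\le\deg L|_Y=c_{x_E}-2,$$
so $\infty_E$ is ordinary and $0_E$ is dangling. Conversely, if $\infty_E$ is ordinary, it is a sink with $\gr_FB$ a polynomial ring. Step 3 then gives an open subset $\bb A^1\subset C$ without marked points and with end $x_E$. So $x_E$ is dangling.

\emph{Step 5: weights and filtration.} The group $\bb G_m$ acts trivially on the cohomology of the structure sheaf of the normalization of $\mc C_0$. Hence $\wei_T(\lambda)$ is minus the sum of the degrees in $\nu_*\mc O/\mc O_{\mc C_0}$. Nodes contribute zero, and the formula for $\lambda$ follows.

On the normalization of a moving $E$, the degrees of the sections of $L^r$ run from $ra_E(1-c_{0_E})$ to $ra_E(c_{\infty_E}-1)$ in steps of $a_E$. Comparing coefficients of $r^2$ in \eqref{E:KM} gives
$$\wei_T(\lambda_{CM})=\sum_Ea_E\big((c_{\infty_E}-1)^2-(c_{0_E}-1)^2\big).$$
By ampleness, each moving $E$ contains a non-nodal point. Grouping the terms by these points proves \ref{cl2}; the ordinary branches give the terms indexed by $S$.

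It also follows that the $(x_E,a_E)$ are exactly the pairs of the datum. By \eqref{E:ord}, the conditions in \ref{cl3} make $z^{-j}\sigma$ regular along every component of $\mc C_0$, hence regular, and the inequalities are necessary.

For the necessity of the vanishing, let $p$ be a general point of a component disjoint from the regions. It flows to a point $y$ that is neither a source nor a non-nodal sink. By \eqref{E:deg}, $L|_y$ has degree at most $0$. Restricting to the orbit closure of $p$, a regular section $z^{-j}\sigma$ with $j>0$ must have $\sigma(p)=0$. This proves \ref{cl3}. In particular, the datum determines $T$.

\emph{Step 6: existence.} We perform the constructions of \cite[Thms.~4.8 and 4.10]{TV} simultaneously. Given an integral datum, let $C'$ be the normalization of $C$ at the points with $\tau_q>0$ and at the nodes lying under ends of regions. By \eqref{E:constraint}, each $\ov Z$ is a connected component of $C'$.

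Blow up $C'\times\bb A^1$ along the ideals $(u_x,z^a)$, where $(x,a)$ is a pair and $u_x$ a uniformizer at $x$. The central fibre is reduced, with a chain of one or two rational curves attached at each such $x$. By \eqref{E:constraint}, the curve belonging to a region is the first in its chain, and the curve belonging to a point $q$ is the last. We can therefore make the following modifications along disjoint closed subsets.
\begin{enumerate}[(a)]
\item For each normalized node, glue the strict transforms of the two sections over it.
\item For $\tau_q>0$, let $\Spec B$ be a small neighbourhood of $q$, with normalization $\Spec\wt B$. The sections over $q$ lie in the chart given by the Rees algebra of $\tau_qv_q$ on $\wt B$. Replace it by the Rees algebra of $\tau_qv_q$ on $B$, over which it is finite.
\item Contract each $\ov Z\times0$ by the proper morphism
$$\underline{\Spec}_{\ov Z}\bigoplus_{i\ge0}z^i\mc O(D_{i/h_Z})\longrightarrow\Spec\bigoplus_{i\ge0}z^iH^0(\ov Z,D_{i/h_Z}),$$
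whose source is an open neighbourhood of $\ov Z\times 0$. In the same way, contract to a smooth point the component of $C'\times0$ containing a dangling branch of a point with $\tau_q>0$.
\end{enumerate}
The result is a flat proper equivariant family with general fibre $C$. Its central fibre is reduced and Gorenstein, and its new singularities are nodes and the cones $G_q$, $G_Z$. The bundle $L$ is positive on the exceptional curves. It is positive on the other components too, except for smooth rational curves having exactly two special points, both nodes or marked points. Contracting these gives a test configuration in $\mc U_{g,n}$ with the prescribed datum.
\end{proof}

Every datum has an integral multiple, so we also speak of the weight, and later the norm, of an arbitrary datum.

\section{Destabilizing singularities and regions}

The purpose of this section is to find the cones with $w\le0$ when $t<8/3$. For smoothable cones the next bound is due to Chen and Yu \cite{CY}. We prove it in general with the linear version of Dyson's transform (cf.\ \cite{HLX}).

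\begin{lemma}\label{L:cliff}
Every cone satisfies $2\ell\le\gamma+1$.
\end{lemma}
\begin{proof}
We show by induction on $\dim W$ that $\dim VW\ge\dim V+\dim W-1$ for finite-dimensional subspaces $V,W\subset G$ containing $1$. For a non-zero-divisor $e\in V$, put $V'=V+eW$ and $W'=\{f\in W:ef\in V\}$. Both contain $1$, we have $V'W'\subset VW$, and the sum of the dimensions is unchanged. If $W'\ne W$ for some $e$, we are done by induction.

Otherwise $VW\subset V$, because the non-zero-divisors span $V$. Then every element of $W$ is algebraic over $k$. As $G$ is reduced and $G_0=k$, this forces $W=k$, and the inequality is clear.

In particular, $\dim G_{\le\theta}+\dim G_{<1-\theta}\le\gamma+1$ for $0\le\theta<1$. Integrate over $\theta$.
\end{proof}

\begin{lemma}\label{L:list}
A cone with $\kappa<\frac83\ell$ is either one of the four in the table, where a star marks a dangling index, or has exponents $(3^*)$ or $(2^*,2^*)$ and $\kappa=2\ell$.
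$$\begin{array}{c|c|c|c|c|c}
\text{type }m&\text{exponents }d_i&\kappa&\ell&w_m&e_m:=d_iw_m\\\hline
2&(1)&1&1&1-t&1-t\\
3&(1,1)&2&1&2-t&2-t\\
4&(3)&3&4/3&3-4t/3&9-4t\\
5&(2,2^*)&7/2&3/2&(7-3t)/2&7-3t
\end{array}$$
If $G_q$ has type $m$, then $q$ is an $A_m$-singularity.
\end{lemma}
\begin{proof}
We enumerate as in \cite[Lemma 5.2]{TV}. By Lemma \ref{L:cliff}, the hypothesis gives
$$\sum_i(d_i+2)-\sum_{i\in S}\frac3{d_i}<8.$$
Since $\sum(d_i-1)$ is even, the only solutions besides the six in the statement are $(5)$, $(5^*)$, $(1,3^*)$ and $(2^*,4^*)$.

If exactly one exponent is divisible by $d\ge2$, then $G_{1/d}=0$. Otherwise $G_{(d-1)/d}\neq0$ as well, against \eqref{E:dual}. Together with \eqref{E:dual}, this gives the values of $\ell$ in the statement. It also excludes the extra solutions:
\begin{itemize}
\item for $(5)$ and $(5^*)$, we get $\ell\le9/5$ and $\kappa\ge24/5$;
\item for $(1,3^*)$, we get $\ell=4/3$ and $\kappa=11/3$;
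\item for $(2^*,4^*)$, we get $\ell=7/4$ and $\kappa=21/4$.
\end{itemize}

In types $2$ and $4$ the cone contains $u_1^2$. In types $3$ and $5$, the residue condition shows that $G_1$ is spanned by an element that is non-zero on both branches. In type $5$ this element is the square of an element of $G_{1/2}$. So $q$ is always a double point, and its conductor identifies it as $A_m$.
\end{proof}

\emph{Until the end of Section \ref{S:strat} we assume $t<8/3$, and $t<2$ if $(g,n)=(2,0)$.} The exponents $(3^*)$ and $(2^*,2^*)$ occur only for $(g,n)=(2,0)$. Hence every cone $G_q$ or $G_Z$ with $w\le0$ appears in the table. We also have
\begin{equation}\label{E:order}
w_2<w_3<w_4<w_5,\qquad e_2\le e_m\ \text{ for all }m.
\end{equation}

A non-nodal point $q$ is \emph{mild} if $w_q\le0$ and \emph{wild} otherwise. Regions of type $2$ and $3$ have genus one, with one and two ends respectively, all special. Regions of type $4$ and $5$ have genus two and one special end $x$. Their differentials have divisors $2x$ and $x+\bar x$ respectively, with $\bar x$ ordinary. We write $e_Z$ and $e_q$ for the corresponding values of $e_m$.

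\begin{proposition}\label{P:ss}
A curve $C\in\mc U_{g,n}$ is $\alpha$-semistable if and only if it has no wild points and
$$\sum_Ze_Z-\sum_qe_q\ge0$$
for every collection of disjoint regions with $w_Z<0$. Here $q$ runs over the non-nodal points lying under the ends of these regions.
\end{proposition}
\begin{proof}
A wild point alone gives a datum of negative weight. The displayed number is the weight of a datum all of whose pairs have $a=1$. So the conditions are necessary.

Conversely, take any datum. Deleting the regions with $w_Z\ge0$ preserves \eqref{E:constraint} and does not increase the weight. All pairs of a remaining region $Z$, or of a point $q$, have the same second entry $a_Z$, or $a_q$. The weight is then
$$\int_0^\infty\Big(\sum_{a_Z>a}e_Z-\sum_{a_q>a}e_q\Big)da.$$
By \eqref{E:constraint}, the second sum includes all non-nodal points under the ends of the regions in the first. Its other terms have $e_q\le0$. So the integrand is non-negative.
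\end{proof}

\begin{corollary}\label{C:AFSV}
Every $\alpha$-semistable curve is smoothable. Moreover $\mc U_{g,n}(\alpha)=\ov{\mc M}_{g,n}$ for $\alpha>9/11$, and $\mc U_{g,n}(\alpha)=\ov{\mc M}_{g,n}(\alpha)$ for $\alpha>2/3-\varepsilon$.
\end{corollary}
\begin{proof}
Mild points are planar, which gives the first claim. For $t<1$ all cones have $w>0$, which gives the second.

For the third we may assume $t<16/7$. The inclusion $\subset$ is \cite[Thm.~5.6]{TV}. By definition (see \cite[Def.~5.5]{TV}), a curve $C\in\ov{\mc M}_{g,n}(\alpha)$ has no wild points, and it contains none of the following, where marked points count as $A_1$:
\begin{itemize}
\item $A_1$-, $A_3$- or $A_4$-attached elliptic tails, if $t>1$;
\item elliptic chains with each extremity $A_1$- or $A_4$-attached, if $t>2$;
\item $A_1$-attached Weierstrass chains, if $t>9/4$.
\end{itemize}

Suppose that a collection on $C$ violates Proposition \ref{P:ss}. We may assume that it is connected through non-nodal points. It has no region of type $2$: the end of such a region would have to lie on a cusp, and then the sum is zero. So $t>2$, and the collection is a cycle or a chain of regions of types $3$ and $4$ joined at tacnodes. A cycle has sum zero.

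For a chain, the sum has one term for each extremity. The term is $1-t/2$ for a node or marked point, $t/2$ for a cusp, $t/2-1$ for a tacnode, $7t/2-8$ for an $A_4$-point, and $8-7t/2$ for a region of type $4$. The last two occur only if $t\ge9/4$, and then $0<8-7t/2\le t/2-1$. So the chains with negative sum are among those excluded above.
\end{proof}

\section{Stratification via specialization}\label{S:strat}

We now define the norm and verify the hypothesis of Theorem \ref{T:HL}. Throughout, $C_R$ is a family in $\mc U_{g,n}$ over a discrete valuation ring with uniformizer $\pi$, generic fibre $C$ and special fibre $C_s$. After extending $R$, we assume that it is complete with algebraically closed residue field, and that all components, points and regions of $C$ under discussion are defined over its fraction field. The limit of $q\in C$ is denoted by $q_s$.

\subsection{The norm}
As $\mc U_{g,n}$ is of finite type, only finitely many triples $(\delta,-b,-\ell)$ occur for non-nodal points of its curves. Order them lexicographically, and let $\rho(q)\ge1$ be the position of the triple of $q$.

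\begin{lemma}\label{L:semi}
Let $q\in C$ be a non-nodal point.
\begin{enumerate}[(1)]
\item We have $\rho(q)\le\rho(q_s)$.
\item If equality holds, then $q$ is the only singular point with limit $q_s$, and the normalization of $C_R$ is smooth over $R$ above $q_s$. The branches of $q$ specialize bijectively to those of $q_s$, preserving $c_x$ and the property of being dangling. In particular, $q$ and $q_s$ have the same $\kappa$ and $\ell$.
\item If $q_s$ is mild, so is $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mc O$ be the local ring of $C_R$ at $q_s$ and $\mc O'$ its normalization. The ring $\mc O'/\pi$ is Cohen--Macaulay and generically equal to $\mc O/\pi$, so it is a partial normalization of $\mc O/\pi$. Hence $\mc O'/\mc O$ is free over $R$, of rank at most $\delta(q_s)$. This rank is the sum of the $\delta$-invariants of the points with limit $q_s$. So $\delta(q)\le\delta(q_s)$, and equality gives the first sentence of (2).

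Assume this equality. A generator of $L$ at $q_s$ has polar divisor $\sum c_x\ov{\{x\}}$ on $\Spec\mc O'$, and it has a pole at every branch of $q_s$. So $b(q_s)\le b(q)$. If these are equal too, the branches and their $c_x$ correspond. Then $\ell$ is, on both fibres, the integral over $\theta>0$ of the rank of
$$\mc O'\Big(-\sum\lceil\theta(c_x-1)\rceil\ov{\{x\}}\Big)\longrightarrow\mc O'/\mc O.$$
Ranks can only drop on the special fibre, so $\ell_{q_s}\le\ell_q$. This proves (1).

By ampleness, a branch $x$ is dangling if and only if its connected component in the normalization at $q$ has genus zero and contains no marked point and no other branch of $q$. This condition is constant in the flat family obtained by normalizing along $\ov{\{q\}}$, which proves (2).

If $q_s$ is mild of type $m$, then $q$ is an $A_j$-singularity with $j\le m$. So (3) follows from \eqref{E:order} if $j\le4$, and from (2) if $j=5$.
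\end{proof}

Put $\beta=5g+1$. Set $N_q=1$ if $q$ is mild and $N_q=w_q^2\beta^{-\rho(q)}$ if $q$ is wild. For a $\bb G_m$-action on a curve, define
\begin{equation}\label{E:norm}
\|\cdot\|^2=\sum_{y\text{ non-nodal}}N_y\,(\text{degree of }L|_y)^2.
\end{equation}

\begin{lemma}
Formula \eqref{E:norm} defines a norm on graded points of $\mc U_{g,n}$.
\end{lemma}
\begin{proof}
It gives a rational quadratic form on the cocharacters of any torus acting on a curve. A non-trivial action has a moving component, which contains a non-nodal point. By \eqref{E:deg}, the form is positive definite.

For local constancy, it suffices to compare the two fibres of a family $C_R$ with a fibrewise $\bb G_m$-action. A non-nodal point of $C$ has a non-nodal limit with the same degree. Conversely, let $y\in C_s$ be non-nodal of non-zero degree. Choose an invariant affine neighbourhood $\Spec A$ such that $A/\pi$ is a cone, up to scaling the grading. Since $R$ is complete, after shrinking we have $A_0=R$, and the graded pieces of $A$ are finite free $R$-modules.

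So the generic fibre of $\Spec A$ is a cone with the same Hilbert function and the same degree of $L$ at the vertex. These determine the exponents and $\ell$. Its vertex is its only singular point, and by Lemma \ref{L:semi}(2) it has the same coefficient $N$ as $y$.
\end{proof}

By Theorem \ref{T:class}\ref{cl1}, a datum has squared norm $\sum N_Zh_Z^2+\sum N_q\tau_q^2$, where $N_Z>0$, and $N_Z=1$ if $w_Z\le0$. Put $\Sigma(C)=\sum_{q\text{ wild}}\beta^{\rho(q)}$. Then
\begin{equation}\label{E:M}
\Sigma(C)\le M(C)^2\le\Sigma(C)+4g.
\end{equation}
For the lower bound, take $\tau_q=w_q/N_q$ at the wild points. For the upper bound, note that only wild points and regions with $w_Z<0$ contribute negatively to the weight. A datum has at most $g$ such regions, and they have $|w_Z|<2$. Now apply the Cauchy--Schwarz inequality.

\subsection{Limits of optimal test configurations}

\begin{theorem}\label{T:strat}
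Let $\alpha>17/28$, with $\alpha>7/10$ if $(g,n)=(2,0)$. Then $\mu$, formed with the norm \eqref{E:norm}, defines a $\Theta$-stratification of $\mc U_{g,n}$.
\end{theorem}
\begin{proof}
Let $T$ be an optimal test configuration of the generic fibre of $C_R$. By Theorem \ref{T:HL}, we must show that $M(C_s)>\mu(T)$ or that $T$ extends.

\emph{Step 1: wild points.} Wild points have wild limits by Lemma \ref{L:semi}(3), and $C$ has at most $g$ non-nodal points. By the same lemma, a wild point $y\in C_s$ contributes zero to $\Sigma(C_s)-\Sigma(C)$ if it is the limit of a point with the same $\rho$. Otherwise it contributes at least $\beta^{\rho(y)-1}(\beta-g)>4g$, and then $M(C_s)>M(C)$ by \eqref{E:M}. So we may assume that every wild point of $C_s$ is the limit of a wild point as in Lemma \ref{L:semi}(2).

\emph{Step 2: consequences of optimality.} Deleting part of the datum of $T$ lowers the norm. So if the result is again a datum, its weight must be strictly larger. This gives:
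\begin{enumerate}[(a)]
\item every region has $w_Z<0$;
\item every mild point with $\tau_q>0$ lies under an end of a region;
\item no end lies on a cusp, and if an end of a region of type $3$ lies on a tacnode, then the other branch of the tacnode is an end of a different region.
\end{enumerate}
To see (c), note that the point $q$ in question is mild by (a). If (c) failed, $q$ would lie under ends of a single region $Z$, and $e_Z\ge e_q$ by \eqref{E:order}. By \eqref{E:constraint}, $Z$ and $q$ together would contribute $a_Ze_Z-a_qe_q\ge0$, and both could be deleted.

The singular points of a region degenerate to its mild vertex, so they are nodes or mild. By Step 1, so are their limits.

\emph{Step 3: limits of the attaching points.} Let $q$ be a singular point under an end of a region $Z$. We claim that one of the following holds.
\begin{enumerate}[(L1)]
\item The conclusions of Lemma \ref{L:semi}(2) hold for $q$, or $q$ and $q_s$ are both nodes.
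\item $q$ has type $4$ and $q_s$ is mild of type $5$.
\item $Z$ has type $3$, and its ends lie on two nodes whose common limit is a tacnode.
\end{enumerate}

For wild $q$ this is Step 1. Otherwise $q_s$ is a node or is mild, so $C_R$ is given at $q_s$ by $v^2=f(u)$, with $f$ a Weierstrass polynomial of degree at most $6$. If $q$ is unibranch, it has type $4$ by (c). Then $f$ has a fivefold root, and we get (L1) or (L2).

Suppose $q$ has two branches. Only one of them is an end of $Z$. Indeed, otherwise $Z$ has type $3$, so $t>2$. Then a node would force $(g,n)=(2,0)$, a tacnode is excluded by (c), and a dangling branch is never an end of a region.

So the branches of $q$ lie on distinct components, only one of which meets $Z$, and $f$ is a square. Every singular point with limit $q_s$ lies on both components, hence under an end of $Z$. If $q$ is the only such point, we get (L1). If not, $Z$ has type $3$, and either we get (L3), or a node and a tacnode converge to a point of type $5$.

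In the last case, the dangling component of $q_s$ is the limit of a smooth rational component of $C$ whose only special points lie on this node and this tacnode. That component meets no region, contradicting (c). The claim follows.

\emph{Step 4: limits of the regions.} Normalize $C_R$ along the closures of the singular points under the ends of $Z$. Let $V_R$ be the connected component with generic fibre $\ov Z$. In case (L2), the equation $v^2=u^5(u-\epsilon)$ becomes $v'^2=u(u-\epsilon)$. The dangling component of $q_s$ is then a rational tail of the special fibre, and we contract it.

Now $V_s$ is a connected curve of genus $1$ or $2$, and by Steps 1 and 2 its singularities are double points. The special ends of $Z$ specialize to smooth points $x_i\in V_s$, which are distinct except in case (L3). The complement of the $x_i$ is an open subset of $C_s$ without marked points. In particular, $\omega_{V_s}$ is positive on every component containing no $x_i$. We now choose a region $Z_s$ of $C_s$ inside $V_s$.

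\emph{Genus one.} By \cite[\S3.1]{Smy}, $V_s$ is a connected subcurve $E$ with $\omega_E\cong\mc O_E$, with rational trees attached at nodes. Each tree contains some $x_i$. Remove from $E$ the points $x_i$ and the attaching points. This removes one or two points in all, and at least one from each component. What remains is a region $Z_s$ of type $2$ or $3$, and its type is at most that of $Z$.

\emph{Genus two.} If $x_1$ lies on a smooth rational component attached at a single node, contract that component. We obtain $(V',x_1)$ with $\omega_{V'}$ nef and $\omega_{V'}(x_1)$ ample. There are three cases.
\begin{itemize}
\item $V'$ has a separating node. The side not containing $x_1$ has genus one. It gives a region $Z_s$ of type $2$ with its end on a node.
\item There is no separating node, and $\omega_{V'}$ has degree zero on the component $P\ni x_1$. Then $P$ is smooth and rational. The rest of $V'$ is connected of genus one, and meets $P$ in two nodes or in one tacnode. The genus one case gives a region $Z_s$ in it. Either $Z_s$ has type at most $3$ and its ends lie on nodes, or it has type $2$ and its end lies on the tacnode.
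\item There is no separating node, and $\omega_{V'}$ is ample. Then $\omega_{V'}$ is globally generated \cite[Thm.~D]{Cat}. The differential vanishing at $x_1$ is unique up to a scalar, and its divisor is $x_1+\bar x_1$ with $\bar x_1$ smooth. The complement of this divisor is a region $Z_s$ of type $4$ or $5$. Its differential is the limit of a multiple of $\eta_Z$, so its type is at most that of $Z$.
\end{itemize}

Altogether, one of the following holds.
\begin{enumerate}[(R1)]
\item $Z_s$ has the same type as $Z$. Then $V_s$ is obtained from $\ov{Z_s}$ by attaching, at some of its special ends, one smooth rational curve containing the corresponding $x_i$.
\item $Z$ has type at least $3$, and $Z_s$ has type $2$ with its end on a \emph{new} tacnode, meaning the tacnode of (L3) or of the second case above.
\item $Z_s$ has smaller type than $Z$, and (R2) does not hold.
\end{enumerate}
In cases (R1) and (R3), an end of $Z_s$ lying on a non-nodal point is one of the $x_i$. That point is as in (L1) or (L2), and the exponent $d_x$ of the end has not decreased.

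\emph{Step 5: a datum on $C_s$.} The regions $Z_s$ lie on distinct components, so they are disjoint. Give $Z_s$ the height $h_Z$ in cases (R1) and (R3). In case (R2), give the value $\frac23h_Z$ both to $Z_s$ and to the new tacnode. If two regions share a new tacnode, give it the larger of the two values. For $\tau_q>0$, put $\tau_{q_s}=\frac23\tau_q$ in case (L2) and $\tau_{q_s}=\tau_q$ otherwise; this leaves $\tau/(c_x-1)$ unchanged. All other non-nodal points get $\tau=0$. By Step 4, this is a datum.

Each of (L2), (R2), (R3) strictly lowers the weight without increasing the norm.
\begin{itemize}
\item In (R3), this follows from \eqref{E:order}.
\item In (L2) we have $t>2$. The norm decreases, and the weight changes by $(w_4-\frac23w_5)\tau_q=\frac13(2-t)\tau_q<0$.
\item In (R2) we have $t>2$, so the tacnode is mild. The term $h_Z^2$ of the squared norm is replaced by at most $\frac89h_Z^2$. The term $h_Zw_Z\ge(2-t)h_Z$ of the weight is replaced by at most $\frac23(w_2-w_3)h_Z=-\frac23h_Z$. This is strictly smaller because $t<8/3$.
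\end{itemize}
If any of these cases occurs, then $M(C_s)>\mu(T)$. Note that (L3) leads to (R2) or (R3).

\emph{Step 6: extension.} We are left with the case where only (L1) and (R1) occur. The new datum is then integral. It defines a test configuration $T_s$ of $C_s$, and by Theorem \ref{T:class}\ref{cl2} both $\lambda_{CM}$ and $\lambda$ have the same weight on $T_s$ as on $T$. Let $V'_R$ be obtained from $V_R$ by contracting the rational curves in (R1). Its special fibre is $\ov{Z_s}$, and the ends of $Z$ specialize bijectively to those of $Z_s$.

For $r\ge2$, let $\mc F^j\subset H^0(C_R,L^r)$ be the direct summand of sections whose generic restriction lies in the step $F^j$ of $T$. We claim that each $\sigma\in\mc F^j$ restricts into the step $F^j$ of $T_s$. We check the conditions of Theorem \ref{T:class}\ref{cl3}.

For a pair $(x,a)$, the closure of $x$ is a section through the smooth locus of $V'_R$, or of the normalization of $C_R$. Near this section, $\sigma$ is a relative pluridifferential with no other poles. So its order does not drop on the special fibre, which gives the required inequality.

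Let $j>0$. A component of $C_s$ disjoint from all $Z_s$ is of one of two kinds. It may lie in the closure of a component of $C$ disjoint from all regions, and then $\sigma$ vanishes on it. Or it is a curve $P$ contracted to the limit of an end $x$ in some $V'_R$. Let $u$ be a local equation of $\ov{\{x\}}$ in $V'_R$. As $\ord_x\sigma+r>0$, we have $\sigma=f\cdot(du/u)^r$ with $f$ divisible by $u$. The pull-back of $du/u$ generates $\omega_{V_R/R}(\ov{\{x\}})$ along $P$, so $\sigma$ vanishes on $P$. This proves the claim.

Thus the filtration $\mc F^\bullet/\pi$ is contained in that of $T_s$. By \eqref{E:KM} the two have the same total weight, so they are equal. Consider the algebra
$$\bigoplus_{r\in2\bb N}\ \bigoplus_jz^{-j}\mc F^jH^0(C_R,L^r).$$
It is flat over $R[z]$, and modulo $\pi$ it is the Rees algebra of $T_s$. By Nakayama's lemma it is finitely generated. Its Proj is a flat equivariant family over $\bb A^1_R$ restricting to $T$, to $T_s$ and, at $z=1$, to $C_R$.

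Taking residues at a marked point maps each graded piece of this algebra to $R[z]$, because this is so for $T$. These maps define a section of the family, since modulo $\pi$ they define the marked section of $T_s$. Hence $T$ extends.
\end{proof}

\section{Failure for $\alpha\le17/28$}\label{S:sharp}

In this section $8/3\le t\le11/2$. For $\gamma=2,3$, let $X_\gamma$ be the curve obtained from
$$\{u(v^2-u^{2\gamma})=0\}\subset\bb A^2$$
by adding a smooth point to each of its three components. We mark the point added to $\{u=0\}$, and call the other two components $B_1$ and $B_2$. The curve has genus $\gamma$. Its triple point $q$ has exponents $(1,\gamma^*,\gamma^*)$, and $(G_q)_{<1}$ has basis $1,u,\dots,u^{\gamma-1}$ with $\deg u=1/\gamma$. So $\kappa_q=2\gamma+1-2/\gamma$ and $\ell_q=(\gamma+1)/2$. We need three properties.
\begin{enumerate}[(A)]
\item We have $w_q\le0$ for $\gamma=2$, and also for $\gamma=3$ if $t\ge19/6$.
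\item The group $\bb G_a$ acts on the pointed curve $X_\gamma$ by $(u,v)\mapsto\big(u/(1+au),\,v/(1+au)^\gamma\big)$. The action is transitive on $B_1\setminus\{q\}$.
\item For $\gamma=2$, the deformation $(u-\epsilon)(v^2-u^4)=0$ attaches $B_1\cup B_2$ to the third component at two nodes. This creates a region of type $3$ with both ends on nodes, and $w_3<0$. So a curve containing the deformed configuration is unstable.
\end{enumerate}

\begin{lemma}\label{L:quartic}
Let $Q\subset C$ be a smooth plane quartic without marked points, attached to the rest of $C$ at a single node $p$ which is not a flex of $Q$. Then every region in $Q$ has $\kappa\ge\frac{13}4\ell$.
\end{lemma}
\begin{proof}
The ends of the region are $p$ and the zeros of $\eta$, and $\eta$ vanishes to order at most $2$ at $p$. By Serre duality, $\ell=\int_0^1h^0(K_Q-D_\theta)\,d\theta$. The integrand is $3$, $2$ or $1$ according as $\deg D_\theta$ is $0$, $1$ or at least $2$. The lemma follows from the resulting values:
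$$\begin{array}{c|ccccc}
\text{zeros of }\eta&(4)&(3,1)&(2,2)&(2,1,1)&(1,1,1,1)\\\hline
\ell&8/5&7/4&5/3&11/6&2\\
\kappa\ge&29/5&23/4&17/3&6&13/2
\end{array}$$
\end{proof}

\begin{theorem}\label{T:sharp}
If $g\ge4$ and $\alpha\le17/28$, then $\mc U_{g,n}$ has no $\Theta$-stratification adapted to $\alpha$.
\end{theorem}
\begin{proof}
Let $C$ be a $\bb P^1$ with $n$ marked points and $\lfloor g/2\rfloor$ tails attached at nodes. If this $\bb P^1$ has only two special points, contract it. For even $g$, all tails are copies of $X_2$. For odd $g$, one tail has genus three and the others are copies of $X_2$. The tail of genus three is $X_3$ if $t\ge19/6$, and a quartic as in Lemma \ref{L:quartic} if $t<19/6$.

Consider an $\Aut(C)$-invariant test configuration and its datum. All nodes of $C$ are separating, so each region lies in one tail. A region in $X_\gamma$ has positive genus, so it contains $q$. Being affine, it has an end on $B_1\setminus\{q\}$. By (B) this is impossible, as the finite set of ends is invariant.

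So all regions lie in the quartic, where $w_Z>0$ because $13/4>19/6$. By (A) and Theorem \ref{T:class}\ref{cl2}, the test configuration has non-negative weight.

Canonical test configurations are invariant. Hence, in an adapted $\Theta$-stratification, $C$ would lie in the open stratum. But $C$ has a tail $X_2$, so by (C) it is a limit of unstable curves. This is a contradiction.
\end{proof}

We end with the proof of Theorem \ref{thm:open}.

\begin{proof}[Proof of Theorem \ref{thm:open}]
For $\alpha>17/28$ the locus is open by Theorem \ref{thm:main}. In the other cases we show that a general smooth curve is semistable, and that some semistable curve $C$ with planar singularities is a limit of unstable curves. Then $\mc U_{g,n}(\alpha)$ is dense but not open in the component of smoothable curves, so it is not locally closed.

Let $t=8/3$ and $g\ge4$. By Lemma \ref{L:list}, regions with $w<0$ have genus at most two, so smooth curves are semistable. Take $C$ as in Theorem \ref{T:sharp}. The dualizing sheaf of $X_2$ has degrees $0,1,1$ on the three components, so a region in $X_2$ has exponents $(1,2^*,2^*)$. It has $w\ge0$ by Lemma \ref{L:list}. With (A) and Lemma \ref{L:quartic}, this shows that $C$ is semistable.

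Now let $g\ge1400$ and $8/3\le t\le11/2$. Take $C=Y\cup B_1\cup B_2$, where $Y$ is a general smooth $n$-pointed curve of genus $g-2$ which replaces the branch $\{u=0\}$ of $X_2$. Deformations of planar singularities globalize, so $C$ is a limit of unstable curves by (C). By (A), it remains to show that $w_Z\ge0$ for every region. We have $\ov Z=Y$ or $\ov Z=C$.

Put $H(\theta)=h^0(\ov Z,D_\theta)$. For all but finitely many $\theta\in(0,1)$ we have $D_\theta+D_{1-\theta}=\div\eta_Z$, and Riemann--Roch gives
$$H(\theta)-H(1-\theta)=\sum_x\Big(\lfloor\theta d_x\rfloor-\frac{d_x-1}2\Big).$$
The absolute value of the term indexed by $x$ has integral at most $d_x/4$.

One of $D_\theta$ and $D_{1-\theta}$, say $D$, has degree at most $g-1$. On $Y$ we then have $h^1(D)\ge h^0(D)-2$, and the Brill--Noether theorem gives $h^0(D)h^1(D)\le g-2$. So $h^0(Y,D)\le\sqrt g+2$. Since $D$ has degree at most $1$ on each $B_i$, we get $\min\{H(\theta),H(1-\theta)\}\le\sqrt g+4$. Therefore
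$$\ell_Z=\int_0^1\Big(\min\{H(\theta),H(1-\theta)\}+\tfrac12|H(\theta)-H(1-\theta)|\Big)d\theta\le\sqrt g+4+\frac18\sum d_x.$$
On the other hand, $\kappa_Z\ge\frac34\sum d_x$ and $\kappa_Z\ge\sum(d_x-1)\ge2g-6$. Hence
$$w_Z\ge\kappa_Z-\frac{11}2\ell_Z\ge\frac{\kappa_Z}{12}-\frac{11}2(\sqrt g+4)\ge\frac{g-3}{6}-\frac{11}2(\sqrt g+4)>0.$$
So $C$ is semistable. The same estimate applies to a general smooth curve of genus $g$.
\end{proof}

\end{document}
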